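\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Who Gets What in Random Assignment Games\\ with Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We locate the core of a large assignment game in which the output of a firm and a worker is a smooth, non-separable function of their $d$-dimensional types, plus a bounded random shock specific to the pair. Under a standard regularity condition, with high probability every core allocation pays every worker her wage in the continuum economy without shocks, up to one additive constant and a small error. We find the order of this error, up to logarithmic factors, for every distribution of the shocks. When the shocks have a positive density it is $n^{-2/(d+2)}+n^{-1/2}$, and the wage dispersion among similar workers that types leave unexplained is $n^{-2/(d+2)+o(1)}$. In that case a single extra worker also fixes the additive constant, and with it the payoff of every agent.
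\end{abstract}

\section{Introduction} \label{sec:introduction}

In a market where workers differ in skill, the ``law of one price'' becomes the statement that there is one wage schedule: what a worker earns is a function of her skills. The sorting models of \citet{becker} and \citet{sattinger} compute this function for a continuum of agents whose output depends only on their types. Actual markets are finite, and some firms and workers suit each other for reasons unrelated to type. This paper determines how accurately the continuum schedule predicts individual wages in such markets.

Our starting point is the work of \citet{hr2014} on the assignment game of \citet{ss}. They showed that when productivities are i.i.d.\ and bounded, all workers earn nearly the same wage in any core allocation. Their agents are identical ex ante, so there is no sorting. They noted that additive differences in quality cause no difficulty, and left open the division of the surplus when qualities interact, as they do under Cobb--Douglas production.

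We answer this question for general smooth production functions and types of any dimension. There are $n$ firms and $n$ workers with random types $x_i,y_j\in\RR^d$, and a pair produces
\[
\alpha_{ij}=\varphi(x_i,y_j)+\varepsilon_{ij},
\]
where the shocks $\varepsilon_{ij}\in[0,1]$ are i.i.d. We assume that the continuum economy without shocks has a smooth, non-degenerate equilibrium, with wage schedule $V$. The distribution of the shocks is arbitrary and may depend on $n$. It enters the result through one number,
\begin{equation}\label{eq:r}
r_n=\min\left\{r>0:\ n\,r^d\,\PP\left(\varepsilon_{ij}\ge 1-r^2\right)\ge 1\right\}.
\end{equation}
A firm that considers workers within distance $r$ of its ideal type gives up about $r^2$ in output and has about $nr^d$ candidates. Thus $r_n$ is the radius at which the loss from mismatch balances the shortfall of the best available shock.

Our main result (Theorem~\ref{th:main}) is that with high probability, in every core allocation, \emph{every} worker $j$ earns $V(y_j)$ plus a common constant, with an error of at most
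\[
r_n^2+n^{-1/2}
\]
times a power of $\log n$. For every distribution of the shocks, this is the true order of the error in payoffs up to the logarithmic factor (Theorem~\ref{th:lower}). For the shocks studied by Hassidim and Romm, $r_n^2$ is of order $n^{-2/(d+2)}$. If instead each firm is well suited to only $k\ge1$ workers on average, so that $\varepsilon_{ij}$ is Bernoulli with mean $k/n$, then $r_n^2=k^{-2/d}$.

The difficulty is that competition is local. At best, a direct argument compares two workers at distance $r_n$ with an error of $r_n^2$. Linking two distant workers takes $1/r_n$ such comparisons, which gives a total error of $r_n$. We show that these errors cancel. The main idea is to change the distribution of skills in two ways: by replacing a few workers, or by slightly changing the skills of many. The first change is valued at wages and the second at marginal products. They lead to the same random market, so the two values must nearly agree. This takes the place of the first-order condition that defines $V$ in the continuum.

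The result extends the conclusions of Hassidim and Romm on surplus division to markets with sorting. For their shocks, the core of a balanced market is close to a line segment, and adding one worker collapses it to the firms' end of that segment.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:applications} derives its consequences, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Work} \label{sec:related}

The closest work is \citet{hr2014}, whose graph of firms pointing to workers we adapt in Claim~\ref{cl:chain}. Similar expansion arguments appear in \citet{fs}. A later version of their paper \citep{hr2015} shows that workers with similar human capital earn similar wages, also in a market where firm quality and human capital are complements. To our knowledge, the order of the error under complementarity and pair-specific shocks was not known, even for one-dimensional types. The striking effect of one extra agent was found by \citet{akl} in markets without transfers.

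\citet{goz} study the core of continuum assignment games and of large finite approximations. \citet{kss} obtain rates at which the core shrinks when there are finitely many types. As in \citet{cs}, their shocks depend on the identity of one partner and only on the type of the other. Fully pair-specific shocks are the subject of the literature on the random assignment problem, which has very precise results when there are no types \citep{aldous,mordant}.

Without shocks, our market is an empirical optimal transport problem. \citet{gms} prove that for quadratic cost, with one side sampled, the dual potential converges in $L^1$ at rate $n^{-2/d}+n^{-1/2}$ up to logarithms. Our theorem gives the same exponents when $\varepsilon_{ij}\equiv1$. Like them, we test against solutions of a linearized Neumann problem, an idea that goes back in random matching to \citet{clps} and \citet{ast}. The exponent $1/(d+2)$ is known from a deterministic problem, quadratically regularized transport, for which \citet{ggk} and \citet{gn} obtain sharp localization of the optimal plan and rates for the potentials. In these transport problems the gradient of the potential is exactly the type, or average type, of the partner. No such identity holds in our market, where wages are not a function of types.

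Two further ideas are borrowed. Comparing a change of density with a change of variables is a standard device for Coulomb gases \citep{ls}, and Claim~\ref{cl:foc} is an argument of this kind. The $n^{-1/2}$ lower bound uses the coupling method of \citet{chatterjee}.

\section{Model and Notation} \label{sec:model}

A market $M$ has $n$ firms, indexed by $i$, and $n$ workers, indexed by $j$. Extra workers are added in Section~\ref{sec:unbalanced}. The type space of each side is the closure of a bounded connected open subset of $\RR^d$ with smooth boundary. Types $x_i$ and $y_j$ are drawn independently from two smooth, strictly positive densities on these spaces. ``Smooth'' always means $C^\infty$ up to the boundary. Productivities are $\alpha_{ij}=\varphi(x_i,y_j)+\varepsilon_{ij}$, where $\varphi\ge0$ is smooth. The shocks are independent of the types and i.i.d.\ with an arbitrary distribution $G_n$ on $[0,1]$. We speak of \textbf{benchmark shocks} if $G_n$ does not depend on $n$ and has a continuous, strictly positive density.

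A \textbf{core allocation} $(\mu,u,v)$ consists of a matching $\mu$, profits $u\ge0$ and wages $v\ge0$, such that $u_i+v_j\ge\alpha_{ij}$ for all pairs, equality holds for matched pairs, and unmatched agents get zero. The core is non-empty and has a firm-optimal and a worker-optimal element \citep{ss}. Since $\alpha\ge 0$, we may assume that all firms are matched. We write $\mu(j)$ for the employer of worker $j$.

\medskip\noindent\textbf{Regularity assumption.} There are smooth functions $U$ and $V$, a constant $\lambda>0$, and a smooth diffeomorphism $T$ between the type spaces that carries the firms' distribution to the workers' distribution, such that
\[
D(x,y):=U(x)+V(y)-\varphi(x,y)\ \ge\ \lambda|T(x)-y|^2,\qquad D(x,T(x))=0 .
\]
Thus $U$ and $V$ are competitive profits and wages in the continuum economy, and $D$ is the loss from mismatch. The assumption holds whenever $d=1$ and $\varphi_{xy}>0$: take $T$ to match equal quantiles, and $V'(y)=\varphi_y(T^{-1}(y),y)$. In any dimension it holds when $\varphi$ is $x\cdot y$ plus separable terms and the type spaces are uniformly convex, because the optimal transport map is then a smooth diffeomorphism \citep{caffarelli,urbas}.

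We relabel each firm type $x$ as $T(x)$. Both sides then have the same type space $\Omega$ and density $\rho$, and $T$ is the identity. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\varphi$ and the type distributions. In statements about benchmark shocks they may also depend on the density of the shocks. We take $n$ large and put
\[
L=\log n,\qquad \delta_n=r_n^2+n^{-1/2},
\]
with $r_n$ as in \eqref{eq:r}. Note that $n^{-1/d}\le r_n\le1$. ``With high probability'' (whp) means with probability tending to one.

A ball of radius $\ell\le1$ centered in $\Omega$ has $\rho$-measure at least $c\ell^d$. Any $x,y\in\Omega$ are joined by a path in $\Omega$ of length at most $C|x-y|$, so the usual Taylor estimates hold on $\Omega$. Since $D$ and its gradient vanish on the diagonal,
\begin{equation}\label{eq:D}
\begin{gathered}
\lambda|x-y|^2\le D(x,y)\le C|x-y|^2,\qquad \nabla_yD(x,y)=A(y)(y-x)+O(|x-y|^2),\\
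|D(x,y')-D(x,y)|\le C|y'-y|\,\big(|x-y|+|y'-y|\big),
\end{gathered}
\end{equation}
where $A(y)=\nabla^2_{yy}D(y,y)$ is smooth, symmetric, and at least $2\lambda I$.

We measure payoffs by their \textbf{residuals}, and productivities by their costs:
\[
a_i=U(x_i)+1-u_i,\qquad b_j=v_j-V(y_j),\qquad \eta_{ij}=1-\varepsilon_{ij},\qquad c_{ij}=D(x_i,y_j)+\eta_{ij}.
\]
A perfect matching is optimal if it minimizes the total cost, and $\cost(M)$ denotes the minimum. A \textbf{dual solution} is a pair $(a,b)$ with $a_i-b_j\le c_{ij}$ for all $i,j$ and $\sum a_i-\sum b_j=\cost(M)$. Equality $a_i-b_j=c_{ij}$ then holds along every optimal matching. The residuals of a core allocation form a dual solution. Conversely, any dual solution gives a core allocation after a constant is added to all its coordinates so that the lowest wage is zero. Let
\[
X=\max_{(a,b)\text{ dual solution}}\Big(\max_i a_i-\min_j b_j\Big).
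\]
Since $a_{\mu(j)}\ge b_j$, all $2n$ residuals of a core allocation lie in an interval of length $X$, and $X$ is the smallest number for which this holds throughout the core. Always $X\le Z_0:=1+\max D$. Every pair in an optimal matching satisfies
\begin{equation}\label{eq:short}
\lambda|x_i-y_j|^2\le c_{ij}\le X .
\end{equation}

\section{A law of one wage schedule} \label{sec:main}

\begin{theorem}\label{th:main}
There is $n_0$, depending only on $\varphi$ and the type distributions, such that the following holds for all $n\ge n_0$ and all $G_n$. With probability at least $1-e^{-\log^3n}$ we have $X\le\delta_n\log^{34}n$. In particular, for every core allocation $(\mu,u,v)$ there is then a number $\kappa$ such that
\begin{enumerate}
\item $|v_j-V(y_j)-\kappa|\le\delta_n\log^{34}n$ for every worker $j$, and
\item $|u_i-U(x_i)-1+\kappa|\le\delta_n\log^{34}n$ for every firm $i$.
\end{enumerate}
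\end{theorem}

We will show that a bound $X\le Z$ improves itself to $X\le Z/2$, as long as $Z\ge L^{34}\delta_n$. First we show that residual wages are close to a Lipschitz function $w$ of the type (Claims~\ref{cl:chain} and~\ref{cl:envelope}), and that the average mismatch in any region is small (Claim~\ref{cl:mismatch}). If $X>Z/2$, then two local averages of $w$ must be far apart (Claim~\ref{cl:plateau}). But the first-order condition forces all local averages to agree (Claims~\ref{cl:foc} and~\ref{cl:green}).

For the first claim, let the costs be $d_{ij}+\eta_{ij}$, where $(d_{ij})$ is any fixed matrix. Given $\tau\ge0$, say that firm $i$ \textbf{points to} worker $j$ if $\eta_{ij}\le\tau$, and let $q$ be the probability of this event.

\begin{claim}\label{cl:chain}
Let $J$ be a fixed set of $m\ge4$ workers. With probability at least $1-3n^3e^{-qm/4}$, for every firm $i$ and every $j\in J$ there are an optimal matching $\mu$ and workers $j_1,\dots,j_h\in J$, with $j_h=j$ and $h\le\log_2m$, such that every dual solution satisfies
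\begin{equation}\label{eq:chain}
a_i-b_j\le d_{ij_1}+\sum_{k<h}\big(d_{\mu(j_k)j_{k+1}}-d_{\mu(j_k)j_k}\big)+h\tau .
\end{equation}
\end{claim}

\begin{proof}
We may assume that $3n^3e^{-qm/4}<1$. For $1\le k\le m/4$, the probability that some $k$ firms together point to at most $2k$ workers of $J$ is at most
\[
n^km^{2k}(1-q)^{k(m-2k)}\le\big(n^3e^{-qm/2}\big)^k .
\]
So with probability at least $1-2n^3e^{-qm/2}$, every set of $k\le m/4$ firms points to at least $2k$ workers of $J\setminus\{j\}$, for every $j$.

Fix firms $i,i'$ and a worker $j\in J$. Let $\mu$ be the cheapest perfect matching that pairs $i'$ with $j$, with ties broken by a fixed order. Let $F_0=\{i\}$, and let $F_{k+1}$ be the set of employers under $\mu$ of the workers in $J\setminus\{j\}$ to whom $F_k$ points. Neither $\mu$ nor these sets depend on the shocks of worker $j$. Hence, with probability at least $1-e^{-qm/4}$, the first $F_k$ with more than $m/4$ members, if there is one, contains a firm that points to $j$. Take a union bound over $(i,i',j)$.

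On these events the sets $F_k$ at least double until they exceed $m/4$, which happens for some $k\le\log_2m-1$. This gives workers $j_1,\dots,j_h=j$ such that $i$ points to $j_1$ and $\mu(j_k)$ points to $j_{k+1}$. Now choose $i'$ to be the employer of $j$ in some optimal matching, so that $\mu$ is optimal. Then $a_i\le b_{j_1}+d_{ij_1}+\tau$, and
\[
b_{j_k}+d_{\mu(j_k)j_k}\le a_{\mu(j_k)}\le b_{j_{k+1}}+d_{\mu(j_k)j_{k+1}}+\tau .
\]
Adding these inequalities gives \eqref{eq:chain}.
\end{proof}

Until the proof of the theorem, fix a number $Z$ with $L^{34}\delta_n\le Z\le Z_0$, and put
\[
\theta=L^{-9},\qquad s=L^{-11}\sqrt Z,\qquad R=L^3\sqrt Z .
\]
We have $L^6\sqrt{\delta_n}\le s\le1$ and $\delta_n\ge n^{-2/\max(d,4)}$. Therefore
\begin{equation}\label{eq:sizes}
ns^d\ge L^{24},\qquad ns^d\,\PP(\eta_{ij}\le s^2)\ge L^6,\qquad n\ell^{d-4}Z^2\ge cL^{68}\quad\text{for }\sqrt Z\le\ell\le C .
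\end{equation}
For the last bound, the left side is at least $cnZ^2$ if $d\le4$, and at least $nZ^{d/2}$ if $d\ge4$.

Partition $\Omega$ into \textbf{cells} of diameter at most $s$ and measure at least $cs^d$, for example the Voronoi cells of a maximal $s/2$-separated set. Call the market \textbf{good} if
\begin{enumerate}
\item $X\le Z$,
\item in each cell $Q$, the numbers of firms and of workers both lie between $(1-\theta)n\rho(Q)$ and $(1+\theta)n\rho(Q)$, and
\item the conclusion of Claim~\ref{cl:chain} holds for the set of workers in each cell, with $d_{ij}=D(x_i,y_j)$ and $\tau=s^2$.
\end{enumerate}
By \eqref{eq:sizes}, Chernoff's bound, and Claim~\ref{cl:chain} applied conditionally on the types,
\begin{equation}\label{eq:good}
\PP(M\text{ is not good})\le\PP(X>Z)+e^{-cL^4}.
\end{equation}
In a good market, a ball of radius $\ell\ge s$ contains at most $Cn\ell^d$ agents. If $f$ is Lipschitz and vanishes outside such a ball, summing cell by cell gives
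\begin{equation}\label{eq:quad}
\Big|\sum_jf(y_j)-n\int f\rho\Big|\le Cn\ell^d\big(\theta\|f\|_\infty+s\operatorname{Lip}f\big),
\end{equation}
and the same holds for the firms.

For a good market choose, by a fixed measurable rule, an optimal matching $\mu$ and a dual solution with $\min b_j=0$ and $\max a_i=X$. Define
\[
w(y)=\max\Big\{0,\ \max_i\big(a_i-D(x_i,y)\big)\Big\}.
\]
When positive, this is the best residual wage that a newcomer of type $y$ could obtain if all her shocks were equal to one.

\begin{claim}\label{cl:envelope}
In a good market, $0\le w\le X$, the function $w$ is $C\sqrt Z$-Lipschitz, and
\[
a_i\le w(x_i),\qquad w(y_j)\le b_j+\theta Z\qquad\text{for all }i,j .
\]
\end{claim}

\begin{proof}
The bounds $0\le w\le X$ and $a_i\le w(x_i)$ are immediate. Suppose that $w(y)=a_i-D(x_i,y)>0$. Then $|x_i-y|\le C\sqrt Z$, so \eqref{eq:D} gives $w(y)-w(y')\le C\sqrt Z|y-y'|$ when $|y-y'|\le\sqrt Z$. In all other cases this inequality follows from $0\le w\le Z$.

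For the last bound we may assume that $w(y_j)=a_i-D(x_i,y_j)>0$. Apply \eqref{eq:chain} in the cell of $j$. By \eqref{eq:D} and \eqref{eq:short}, each term of the sum is at most $Cs\sqrt Z$, and so is $D(x_i,y_{j_1})-D(x_i,y_j)$. Hence $w(y_j)-b_j\le CLs\sqrt Z\le\theta Z$.
\end{proof}

By \eqref{eq:short}, the squared mismatch of a single pair is $O(Z)$. On average it is much smaller.

\begin{claim}\label{cl:mismatch}
In a good market, for all $z\in\Omega$ and $\ell\ge R$,
\[
\sum_{j:\,|y_j-z|\le\ell}|x_{\mu(j)}-y_j|^2\le Cn\ell^d\,Z/L^3 .
\]
\end{claim}

\begin{proof}
Let $\chi\colon\Omega\to[0,1]$ be $1/\ell$-Lipschitz, equal to one within distance $\ell$ of $z$, and zero beyond distance $2\ell$. For $i=\mu(j)$, Claim~\ref{cl:envelope} gives $\lambda|x_i-y_j|^2\le a_i-b_j\le w(x_i)-w(y_j)+\theta Z$. Hence
\[
\lambda\chi(y_j)|x_i-y_j|^2\le\big[(\chi w)(x_i)-(\chi w)(y_j)\big]+\big(\chi(y_j)-\chi(x_i)\big)w(x_i)+\theta Z\chi(y_j).
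\]
Sum over the matched pairs. The function $\chi w$ is bounded by $Z$ and is $C\sqrt Z$-Lipschitz, so by \eqref{eq:quad} the brackets add up to at most $Cn\ell^d\theta Z$. The other two terms vanish for all but $Cn\ell^d$ pairs, and for each pair they are at most $CZ^{3/2}/\ell+\theta Z\le CZ/L^3$.
\end{proof}

We next define local averages. Fix a smooth function $\zeta\ge0$ on $\RR^d$ that is supported in the unit ball and equals one on the ball of radius $1/2$. If $R<1$, let $\pi_z$ be the probability density on $\Omega$ proportional to $\zeta((y-z)/R)$. If $R\ge1$, let $\pi_z=\rho$ for all $z$. In both cases every Lipschitz $f$ satisfies
\begin{equation}\label{eq:poincare}
\int_\Omega\int_\Omega|f(y)-f(z)|\,\pi_z(y)\,dy\,dz\le CR\int_\Omega|\nabla f| .
\end{equation}
For $R\ge1$ this is Poincar\'e's inequality. For $R<1$, extend $f$ minus its mean to a function $\tilde f$ on $\RR^d$ with $\|\nabla\tilde f\|_1\le C\int_\Omega|\nabla f|$. Then use $\pi_z\le CR^{-d}$ and $\|\tilde f(\cdot+e)-\tilde f\|_1\le|e|\,\|\nabla\tilde f\|_1$ for $|e|\le R$.

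The Lipschitz bound alone would allow $w$ to have narrow peaks that these averages miss. The following claim rules this out.

\begin{claim}\label{cl:plateau}
If the market is good and $X>Z/2$, there are $z,z'\in\Omega$ with $\int w\,(\pi_{z'}-\pi_z)\ge Z/4$.
\end{claim}

\begin{proof}
Let $\sigma=\sqrt{\theta Z}$ and $\Delta=C_1\theta Z$, where $C_1$ is a large constant. Define
\[
S_t=\{w\le t\},\qquad f_t=\big(1-\dist(\cdot,S_t)/\sigma\big)_+,\qquad N_t=\{f_t>0\}\supseteq S_t .
\]
By Claim~\ref{cl:envelope}, $S_\Delta$ contains the cell of a worker with $b_j=0$, and $\Omega\setminus S_{X-\Delta}$ contains the cell of a firm with $a_i=X$. Both sets therefore have measure at least $1/n$.

Let $t\ge\Delta$, and suppose that the cell of firm $i$ meets $N_t$. Then $x_i$ is within $\sigma+s\le2\sigma$ of a point where $w\le t$, so $a_i\le t+C\theta Z$. Its worker $j$ has $b_j\le a_i$. By Claim~\ref{cl:envelope}, the whole cell of $j$ lies in $S_{t+\Delta}$. Equivalently, a worker whose cell meets $\Omega\setminus S_{t+\Delta}$ is employed by a firm whose cell lies in $\Omega\setminus N_t$. Counting the agents in these cells gives
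\begin{equation}\label{eq:growth}
\rho(N_t)\le(1+3\theta)\rho(S_{t+\Delta}),\qquad \rho(\Omega\setminus S_{t+\Delta})\le(1+3\theta)\rho(\Omega\setminus N_t).
\end{equation}

Let $K=\lfloor X/(10\Delta)\rfloor-1\ge c/\theta$, so that $n^{1/K}\le1+CL\theta$. Among the levels $t=\Delta,2\Delta,\dots,K\Delta$ there is one with $\rho(S_{t+\Delta})\le n^{1/K}\rho(S_t)$. For this $t\le X/10$, \eqref{eq:growth} gives $\rho(N_t\setminus S_t)\le CL\theta\rho(S_t)$, and so $\int|\nabla f_t|\le CL\theta\rho(S_t)/\sigma$. Since $f_t=1$ on $S_t$, \eqref{eq:poincare} yields a point $z\in S_t$ with
\[
\int(1-f_t)\pi_z\le CRL\theta/\sigma=CL^{-1/2}.
\]
On $N_t$ we have $w\le t+C\sigma\sqrt Z$. Therefore $\int w\pi_z\le X/10+CL^{-1/2}Z$.

Likewise, among the levels $t=X-2\Delta,\dots,X-(K+1)\Delta$ there is one with $\rho(\Omega\setminus S_t)\le n^{1/K}\rho(\Omega\setminus S_{t+\Delta})$. For this $t\ge9X/10$, \eqref{eq:growth} shows that $\Omega\setminus N_t$ has positive measure and that $\rho(N_t\setminus S_t)\le CL\theta\rho(\Omega\setminus N_t)$. Since $f_t=0$ outside $N_t$, \eqref{eq:poincare} yields $z'\notin N_t$ with $\int f_t\pi_{z'}\le CL^{-1/2}$. Therefore $\int w\pi_{z'}\ge9X/10-CL^{-1/2}Z$. As $X>Z/2$, the claim follows.
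\end{proof}

We now come to the first-order condition. Define the operator
\[
\LL g=\dv\big(\rho A^{-1}\nabla g\big).
\]
Let $R\le\ell\le C$. Call a smooth function $g$ on $\Omega$ a \textbf{test function of scale} $\ell$ if it vanishes outside a closed ball of radius $\ell$ centered in $\Omega$, if $|\nabla^kg|\le\ell^{2-k}$ for $0\le k\le3$, and if $A^{-1}\nabla g$ has zero normal component on $\partial\Omega$.

\begin{claim}\label{cl:foc}
Let $g$ be a fixed test function of scale $\ell$. With probability at least $1-2\PP(X>Z)-e^{-cL^4}$, the market is good and
\[
\int w\,\LL g\le C\ell^d\,Z/L^3 .
\]
\end{claim}

\begin{proof}
Let $B$ be the part of $\Omega$ in the ball that supports $g$, and put
\[
N=n\ell^d,\qquad t=\frac{Z}{L^3\ell^2},\qquad E=\frac{NtZ}{L^3}=Nt^2\ell^2 .
\]
Then $t\le\theta$, and $Nt^2\ge cL^{62}$ by \eqref{eq:sizes}. We must show that $nt\int w\,\LL g\le CE$.

The vector field $\xi=A^{-1}\nabla g$ satisfies $|\nabla^k\xi|\le C\ell^{1-k}$ for $k\le2$, and it is tangent to the boundary. Its flow $\Phi_t$ is therefore a diffeomorphism of $\Omega$, which fixes every point outside $B$. The flow carries $\rho$ to the density
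\[
\rho_t(y)=\rho(\Phi_{-t}y)\exp\Big(-\int_0^t\dv\xi(\Phi_{-t'}y)\,dt'\Big)=\rho(y)-t\,\LL g(y)+O(t^2)\mathbf 1_B(y).
\]
Also, $\LL g$ is bounded by $C$ and is $C/\ell$-Lipschitz.

We build two more markets, with the same firms and shocks as $M$. In $M'$, each worker $j$ is independently \emph{replaced} with probability $p(y_j)$, where $p=(1-\rho_t/\rho)_+$. A replaced worker gets a new type $y'_j$, drawn independently from the density $\nu$ proportional to $(\rho_t-\rho)_+$. For the others $y_j'=y_j$. (If $\rho_t=\rho$, nobody is replaced and $\nu$ is arbitrary.) The types $y'_j$ are i.i.d.\ with density $\rho_t$. In $M''$, worker $j$ has type $y''_j=\Phi_{-t}(y'_j)$. Thus $M''$ has the same distribution as $M$. By \eqref{eq:good} we may assume that $M$ and $M''$ are both good. Each further estimate below fails with probability at most $e^{-cL^4}$.

\emph{Step 1: from $M$ to $M'$.} Keep the dual solution of $M$, but give each replaced worker the value $w(y'_j)$ instead of $b_j$. By the definition of $w$, all the dual constraints of $M'$ hold. Weak duality and Claim~\ref{cl:envelope} give
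\[
\cost(M')-\cost(M)\ge\sum_{j\text{ replaced}}\big(w(y_j)-w(y'_j)-\theta Z\big).
\]
Given $M$, the right side is a sum of independent terms, one for each worker, bounded by $2Z$. The expected number of replaced workers is at most $CNt$. By Bernstein's inequality the sum is within $E$ of its conditional mean, except with probability $2e^{-cNt/L^6}$. This mean is
\[
\sum_jp(y_j)\Big(w(y_j)-\int w\nu\Big)+O(Nt\theta Z).
\]
We have $p=t(\LL g/\rho)_++O(t^2)\mathbf 1_B$. The function $t(\LL g/\rho)_+(w-\int w\nu)$ is bounded by $CtZ$ and is $Ct\sqrt Z$-Lipschitz. So by \eqref{eq:quad} the mean equals
\[
n\int p\rho\,\Big(w-\int w\nu\Big)+O(Nt\theta Z)=n\int w\,(\rho-\rho_t)+O(Nt\theta Z).
\]
We conclude that
\begin{equation}\label{eq:step1}
\cost(M')\ge\cost(M)+nt\int w\,\LL g-CE .
\end{equation}

\emph{Step 2: from $M''$ to $M'$.} We have $\Phi_ty=y+t\xi(y)+O(t^2\ell)$. If $|x-y|\le C\sqrt Z$, then \eqref{eq:D} and the symmetry of $A$ give
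\begin{equation}\label{eq:flow}
\begin{aligned}
D(x,\Phi_ty)-D(x,y)&=t\,\nabla g(y)\cdot(y-x)+O\big(t|x-y|^2+t^2\ell^2\big)\\
&=t\big(g(y)-g(x)\big)+O\big(t|x-y|^2+t^2\ell^2\big).
\end{aligned}
\end{equation}
The error term is zero unless $y$ is within $2\ell$ of the center of $B$. Use the optimal matching of $M''$ in the market $M'$. Summing \eqref{eq:flow} over its pairs, and applying Claim~\ref{cl:mismatch} to $M''$, we get
\[
\cost(M')\le\cost(M'')+t\Big(\sum_jg(y''_j)-\sum_ig(x_i)\Big)+CE .
\]
The two sums have the same expectation, terms bounded by $\ell^2$, and variance at most $CN\ell^4$. By Bernstein's inequality they differ by at most $Nt\ell^2$, except with probability $4e^{-cNt^2}$. Hence
\begin{equation}\label{eq:step2}
\cost(M')\le\cost(M'')+CE .
\end{equation}

\emph{Step 3: $M$ and $M''$ have nearly the same cost.} Let $\cost_Z$ be the minimum cost of a perfect matching for the truncated costs $\min(c_{ij},Z)$. Changing the type and the shocks of one worker changes $\cost_Z$ by at most $Z$. If $X\le Z$, then $\cost_Z=\cost$, because every dual solution satisfies the truncated constraints.

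The markets $M$ and $M''$ have the same firm types, the same set $J$ of workers with types in $B$, and the same types and shocks for the workers outside $J$. Condition on these data. In both markets the workers of $J$ are then independent, with the same distribution of types and shocks. So $\cost_Z(M)$ and $\cost_Z(M'')$ have the same conditional mean. If $|J|\le CN$, as in a good market, McDiarmid's inequality puts each of them within $E$ of this mean, except with probability $2e^{-cE^2/(NZ^2)}=2e^{-cNt^2/L^6}$. Thus $\cost(M'')\le\cost(M)+2E$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves the claim.
\end{proof}

It remains to express local averages through test functions. This step is deterministic. It uses the following standard facts about the equation $\LL\Gamma=f$, where $f$ is smooth and has integral zero, under the boundary condition that $A^{-1}\nabla\Gamma$ has zero normal component. There is a smooth solution, unique up to a constant. For $d\ge2$ the constant can be chosen so that
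\begin{equation}\label{eq:neumann}
|\Gamma(y)|\le C\int H(|y-y'|)\,|f(y')|\,dy',
\end{equation}
where $H(r)=r^{2-d}$ for $d\ge3$ and $H(r)=1+|\log r|$ for $d=2$ \citep{cka,ckb,tkb}. Finally, let $B_\ell\subset B_{2\ell}$ be the intersections with $\Omega$ of concentric balls centered in $\Omega$, with $\ell\le c$. The interior and boundary Schauder estimates \citep[Chapter~6]{gt} give, after rescaling,
\begin{equation}\label{eq:schauder}
\max_{k\le3}\ \ell^k\sup_{B_\ell}|\nabla^k\Gamma|\le C\sup_{B_{2\ell}}|\Gamma|+C\max_{k\le2}\ \ell^{k+2}\sup_{B_{2\ell}}|\nabla^kf| .
\end{equation}

\begin{claim}\label{cl:green}
If $R<1$ and $z\in\Omega$, then $\pi_z-\rho=\sum_{m=0}^{K}\beta_m\LL g_m$, where $K\le CL$, each $g_m$ is a test function of some scale $\ell_m$, and $0\le\beta_m\le CL\ell_m^{-d}$.
\end{claim}

\begin{proof}
Solve $\LL\Gamma=\pi_z-\rho$ with the boundary condition above, and write $\ell(y)=R+|y-z|$. We can choose the constant so that $|\Gamma(y)|\le CL\,\ell(y)^{2-d}$. For $d\ge2$ this follows from \eqref{eq:neumann} and $R\ge n^{-1/4}$. For $d=1$, integration gives $|\Gamma'|\le C$, and we take $\Gamma(z)=0$. Since $|\nabla^k(\pi_z-\rho)(y)|\le C\ell(y)^{-d-k}$ for $k\le2$, applying \eqref{eq:schauder} on the ball of radius $c\ell(y)$ around $y$ gives
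\begin{equation}\label{eq:gamma}
|\nabla^k\Gamma(y)|\le CL\,\ell(y)^{2-d-k},\qquad 0\le k\le3 .
\end{equation}

Let $\ell_m=2^mR$, and let $K\ge0$ be the first index with $\ell_K\ge4\operatorname{diam}\Omega$. We need smooth cutoffs $\chi_m$ that equal one for $|y-z|\le\ell_m/4$, vanish for $|y-z|\ge\ell_m$, have $|\nabla^k\chi_m|\le C\ell_m^{-k}$ for $k\le3$, and satisfy the boundary condition. To build them, use collar coordinates $(y',e)\in\partial\Omega\times[0,e_0)$ in which $\partial_e$ equals $A^{-1}$ times the inward normal on $\partial\Omega$. Let $\psi\colon[0,\infty)\to[0,1]$ be smooth, zero near $0$, and one on $[1,\infty)$. For small $c$, the map
\[
(y',e)\mapsto\big(y',\,e\,\psi(e/(c\ell_m))\big),
\]
extended by the identity, moves points by at most $\ell_m/4$, and its derivatives of order $k\ge1$ are $O(\ell_m^{1-k})$. Let $\chi_m$ be this map followed by a radial cutoff around $z$ that falls from one to zero between the radii $\ell_m/2$ and $3\ell_m/4$. Near the boundary $\chi_m$ does not depend on $e$, which gives the boundary condition.

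Put $\chi_{-1}=0$. Since $\chi_K=1$, we have $\Gamma=\sum_{m=0}^K(\chi_m-\chi_{m-1})\Gamma$. Each summand satisfies the boundary condition, and on its support $\ell(y)$ is comparable to $\ell_m$. By \eqref{eq:gamma}, it is $CL\ell_m^{-d}$ times a test function of scale $\ell_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that whenever $L^{34}\delta_n\le Z\le Z_0$,
\begin{equation}\label{eq:halve}
\PP(X>Z/2)\le n^C\big(\PP(X>Z)+e^{-cL^4}\big).
\end{equation}
If $R\ge1$, all the densities $\pi_z$ coincide. By Claim~\ref{cl:plateau} every good market then has $X\le Z/2$, and \eqref{eq:halve} follows from \eqref{eq:good}.

If $R<1$, choose a set of at most $n^C$ points of $\Omega$ such that every point of $\Omega$ is within $R/L$ of one of them. For each chosen $z$, apply Claim~\ref{cl:foc} to the functions $\pm g_m$ from Claim~\ref{cl:green}. Outside an event whose probability is at most the right side of \eqref{eq:halve}, the market is good and all the chosen points satisfy
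\[
\Big|\int w\,(\pi_z-\rho)\Big|\le\sum_{m=0}^KCL\ell_m^{-d}\cdot C\ell_m^d\,Z/L^3\le CZ/L .
\]
This bound extends to all $z\in\Omega$, since $0\le w\le Z$ and $\|\pi_z-\pi_{z'}\|_1\le C|z-z'|/R$. By Claim~\ref{cl:plateau} it follows that $X\le Z/2$. This proves \eqref{eq:halve}.

Start from $Z=Z_0$, where $\PP(X>Z)=0$, and halve $Z$ until it is below $L^{34}\delta_n$. This takes at most $CL$ steps. Hence $\PP(X>L^{34}\delta_n)\le n^{CL}e^{-cL^4}\le e^{-L^3}$.
\end{proof}

\section{Applications} \label{sec:applications}

In this section the shocks are benchmark shocks. Then $\PP(\eta_{ij}\le\tau)$ is of order $\tau$ for $\tau\le1$, and $r_n$ is of order $n^{-1/(d+2)}$. Write
\[
e_n=\delta_nL^{34}=n^{-\min\{1/2,\;2/(d+2)\}+o(1)},\qquad U_0=\min_\Omega U,\qquad V_0=\min_\Omega V .
\]
We will use the fact that whp
\begin{equation}\label{eq:bottom}
\text{more than $L$ workers have }V(y_j)\le V_0+e_n ,
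\end{equation}
and likewise for the firms and $U$. Indeed, at a minimizer of $V$ the gradient is zero or normal to the boundary. So the set $\{V\le V_0+e_n\}$ has measure at least $ce_n^{(d+1)/2}$. The expected number of workers in it is at least $cn^{1/(d+2)}$, and Chernoff's bound applies.

\subsection{Balanced markets}

By Theorem~\ref{th:main}, the core lies within $e_n$ of a line parametrized by $\kappa$. The next corollary finds its two ends. Since $U_0+V_0\ge0$, they stay far apart.

\begin{corollary}\label{cor:balanced}
In a balanced market, whp every worker earns $V(y_j)-V_0+O(e_n)$ in the firm-optimal core allocation, and $V(y_j)+1+U_0+O(e_n)$ in the worker-optimal one.
\end{corollary}

\begin{proof}
Wages are non-negative, so \eqref{eq:bottom} gives $\kappa\ge-V_0-2e_n$. In the firm-optimal allocation the lowest wage is zero, which gives $\kappa\le-V_0+e_n$. For the worker-optimal allocation, apply the same argument to profits.
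\end{proof}

\subsection{Unbalanced markets}\label{sec:unbalanced}

\begin{corollary}\label{cor:unbalanced}
Suppose that there are $n$ firms and $n+k$ workers, where $1\le k\le\log n$. Then whp, in every core allocation, all agents have
\[
v_j=V(y_j)-V_0+O(e_n),\qquad u_i=U(x_i)+1+V_0+O(e_n).
\]
\end{corollary}

\begin{proof}
There are at most $(2n)^L$ ways to delete $k$ workers. So whp Theorem~\ref{th:main} holds in all the resulting balanced markets at once. Also, whp every worker $j$ has a firm $i$ with $c_{ij}\le e_n$, since given her type each firm independently has this property with probability at least $ce_n^{1+d/2}\ge L^2/n$.

A core allocation restricts to a core allocation of the matched agents. Let $\kappa$ be its constant. One of the workers in \eqref{eq:bottom} is employed, so $\kappa\ge-V_0-2e_n$. If $j$ is unemployed and $c_{ij}\le e_n$, then
\[
0=v_j\ge\alpha_{ij}-u_i\ge V(y_j)+\kappa-2e_n .
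\]
This gives $\kappa\le-V_0+2e_n$, which proves the result for the matched agents. It also gives $V(y_j)\le V_0+4e_n$, which proves it for the unemployed.
\end{proof}

For example, let $\varphi(x,y)=x^{1-\beta}y^\beta$ with $0<\beta<1$, and let types be uniform on $[1,2]$. Then we can take $V(y)=\beta y$. With one extra worker, every worker earns $\beta(y_j-1)$ up to an error of $n^{-1/2+o(1)}$. The idiosyncratic part of the surplus goes almost entirely to the firms.

\subsection{Workers of similar types}

The difference $b_j-b_k$ is the part of the wage gap between two workers that their types do not explain. Let $Y=\max_j|x_{\mu(j)}-y_j|$ be the largest mismatch in the optimal matching, which is almost surely unique. For $d\ge2$, Theorem~\ref{th:main} and \eqref{eq:short} show that whp
\[
|b_j-b_k|\le n^{-2/(d+2)+o(1)}\quad\text{for all }j,k,\qquad Y\le n^{-1/(d+2)+o(1)} .
\]
For $d=1$ the term $n^{-1/2}$ dominates $\delta_n$. However, nearby workers share this part of the error.

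\begin{proposition}\label{pr:one}
If $d=1$, then whp $Y\le CL^2n^{-1/3}$, and in every core allocation
\[
|b_j-b_k|\le C\big(L^4n^{-2/3}+|y_j-y_k|^2\big)\qquad\text{for all }j,k .
\]
\end{proposition}

\begin{proof}
Cut $\Omega$ into intervals of length between $s/2$ and $s$, where now $s=Ln^{-1/3}$. Apply Claim~\ref{cl:chain} to each of them with $\tau=s^2$. Whp it holds for all of them, since $qm\ge cL^3$. Taking $i=\mu(k)$ in \eqref{eq:chain}, and using \eqref{eq:D} and $a_i\ge b_k+D(x_i,y_k)$, we get
\begin{equation}\label{eq:pair}
b_k-b_j\le D(x_{\mu(k)},y_j)-D(x_{\mu(k)},y_k)+CLs\big(Y+s+|y_j-y_k|\big).
\end{equation}

Suppose that $Y\ge s$, and that $y_k-x_{\mu(k)}=Y$; the other sign is symmetric. Whp both empirical distribution functions are uniformly within $L/\sqrt n$ of the true one. So there are more workers with types at most $y_k-Y/3$ than firms with types at most $x_{\mu(k)}+Y/3$. Hence some worker $j$ has $y_j\le y_k-Y/3$ and $x_{\mu(j)}>x_{\mu(k)}+Y/3$.

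These four types lie in an interval $I$ of length at most $3Y$, which tends to zero by Theorem~\ref{th:main}. Since $D_{xy}=-A\le-2\lambda$ on the diagonal, we have $D_{xy}\le-\lambda$ on $I\times I$. Adding \eqref{eq:pair} to the same inequality with $j$ and $k$ exchanged gives $0\le-\lambda Y^2/9+CLsY$. Thus $Y\le CLs$. Substituting this in \eqref{eq:pair}, for arbitrary $j$ and $k$, and using \eqref{eq:D} completes the proof.
\end{proof}

For workers who are close substitutes, a law of one price holds with no regularity assumption at all.

\begin{proposition}\label{pr:any}
Let $\alpha_{ij}=\varphi_{ij}+\varepsilon_{ij}$, where $(\varphi_{ij})$ is any fixed non-negative $n\times n$ matrix. Let $J$ be a set of $m\ge4$ workers with $|\varphi_{ij}-\varphi_{ik}|\le\omega$ for all firms $i$ and all $j,k\in J$. Then whp, in every core allocation,
\[
|v_j-v_k|\le\Big(\omega+\frac{C\log n}{m}\Big)\log_2m\qquad\text{for all }j,k\in J ,
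\]
where $C$ depends only on the density of the shocks.
\end{proposition}

\begin{proof}
Let $\tau=C\log n/m$. If $\tau\ge1$, use $v_k-v_j\le\alpha_{\mu(k)k}-\alpha_{\mu(k)j}\le\omega+1$. Otherwise apply Claim~\ref{cl:chain} with $d_{ij}=-\varphi_{ij}$, $a_i=1-u_i$ and $b_j=v_j$. Take $i=\mu(k)$ in \eqref{eq:chain}, and use $a_i\ge b_k+d_{ik}$.
\end{proof}

\section{Tightness} \label{sec:lower}

Theorem~\ref{th:main} is tight up to its logarithmic factor, for every distribution of the shocks. For benchmark shocks, no choice of core allocation removes the unexplained wage gaps.

\begin{theorem}\label{th:lower}
In a balanced market:
\begin{enumerate}
\item For all large $n$ and every $G_n$, we have $\PP(X\ge c\delta_n)\ge1/16$.
\item For benchmark shocks, whp every core allocation has two workers $j,k$ with
\[
|y_j-y_k|\le n^{-1/(d+2)+o(1)}\qquad\text{and}\qquad b_j-b_k\ge n^{-2/(d+2)} .
\]
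\end{enumerate}
\end{theorem}

\begin{proof}
For the first part it is enough to treat the two terms of $\delta_n$ separately. By \eqref{eq:r}, $n(r_n/2)^d\,\PP(\eta_{ij}\le r_n^2/4)<1$. For $\gamma\le1/4$, the expected number of firms with $c_{i1}\le\gamma r_n^2$ is therefore at most $C\gamma^{d/2}$. By \eqref{eq:short}, $\PP(X>\gamma r_n^2)\ge1/2$ when $\gamma$ is small.

For the other term, let $Z=\gamma n^{-1/2}$ and $t=\tau n^{-1/2}$, with small constants $\gamma$ and $\tau$. Fix a smooth function $g$ supported in the interior of $\Omega$, with variance $1/2$ under $\rho$. Then $S=n^{-1/2}\big(\sum g(y_j)-\sum g(x_i)\big)$ is asymptotically standard normal, so $\PP(S\le-1)\ge1/8$. Let $M^t$ be obtained from $M$ by moving all worker types along the flow of $A^{-1}\nabla g$ for time $t$. If $X\le Z$ and $S\le-1$, then the expansion \eqref{eq:flow}, with $\ell$ a constant, and \eqref{eq:short} give
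\[
\cost_Z(M^t)\le\cost(M^t)\le\cost(M)+\tau S+C(\tau\gamma+\tau^2)\le\cost_Z(M)-\tau/2 .
\]

Let $\bar c$ be the mean of $\cost_Z(M)$ given the firm types. Each worker affects $\cost_Z$ by at most $Z$, so the conditional variance is at most $nZ^2=\gamma^2$. Hence $|\cost_Z(M)-\bar c|\ge\tau/4$ has probability at most $16\gamma^2/\tau^2$. The density of each worker's type in $M^t$ is $\rho+O(t)$, so the relative entropy of $M^t$ with respect to $M$ is $O(nt^2)$. By Pinsker's inequality, $|\cost_Z(M^t)-\bar c|\ge\tau/4$ has probability at most $16\gamma^2/\tau^2+C\tau$. One of these two events occurs whenever $X\le Z$ and $S\le-1$. Therefore
\[
\PP(X>Z)\ge\tfrac18-32\gamma^2/\tau^2-C\tau\ge\tfrac1{16},
\]
if we choose first $\tau$ and then $\gamma$ small enough.

For the second part, let $r=n^{-1/(d+2)}$. Say that firm $i$ \emph{singles out} worker $j$ if $c_{ij}\le r^2$ and $c_{ik}>2r^2$ for all $k\ne j$. Whp the worker types are such that, for every $x\in\Omega$, at least $cr^{-2}$ workers have $D(x,y_k)\le r^2/2$, and at most $Cr^{-2}$ have $D(x,y_k)\le2r^2$. Condition on such types. The firms are then i.i.d., and each singles out some worker with probability at least
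\[
cr^{-2}\cdot cr^2\cdot(1-Cr^2)^{Cr^{-2}}\ge c .
\]
So whp at least $cn$ firms single out a worker. Their choices are i.i.d.\ among $n$ workers, so by the birthday bound whp two firms single out the same worker $j$. One of them, say $i$, employs another worker $k$. In every core allocation $b_k+c_{ik}=a_i\le b_j+c_{ij}$, and so $b_j-b_k\ge r^2$. Finally, $|y_j-y_k|\le Cr+Y$, and $Y$ was bounded in Section~\ref{sec:applications}.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The wage schedule of the continuum sorting model predicts the pay of every individual in a finite market with bounded pair-specific shocks. Its error has two sources. Sampling the types contributes $n^{-1/2}$, and the trade-off between a good type and a good shock contributes $r_n^2$. Complementarities slow convergence considerably. For benchmark shocks, unexplained wage dispersion is at most $n^{-1+o(1)}$ without types \citep{hr2014}, and $n^{-2/(d+2)+o(1)}$ with $d$ interacting skills.

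Several questions remain. The power of the logarithm in Theorem~\ref{th:main} is an artifact of the proof, and it makes the bound useful only as a statement about rates. We do not know the correct power, or the limit distribution of the rescaled residuals. Our regularity assumption excludes production functions that are singular at the edge of the type space, such as Cobb--Douglas with types that reach zero. If a fixed fraction of the workers is unemployed, the set of employed types has a free boundary, which our argument does not handle. Finally, for unbounded shocks a bound on every wage can fail even without types, as Hassidim and Romm showed for the exponential distribution. There one should look for the accuracy of the schedule for a typical worker.

\end{document}
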